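\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ma}{\mathrm{M}}
\newcommand{\Ja}{\mathrm{J}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\ON}{\mathrm{O'N}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
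\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Closure numbers for sporadic simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closure number of a finite group is the least $k$ for which all of its faithful permutation representations are $k$-closed. For nineteen sporadic simple groups, Freedman, Giudici, and Praeger placed this number between $3$ and $6$ and asked for its value. We determine all nineteen values. The closure number is $3$ for $\Ja_2$, $\He$, $\Ru$, $\ON$, $\HN$, and $\Co_1$. It is $4$ for $\McL$, $\Suz$, $\Co_2$, the three Fischer groups, and the Baby Monster. It is $5$ for $\Ma_{11}$, $\Ma_{22}$, $\Ma_{23}$, $\HS$, and $\Co_3$, and it is $6$ for $\Ma_{12}$. In particular, exactly twelve sporadic simple groups are totally $3$-closed.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a finite set $\Omega$. Following Wielandt \cite{Wielandt}, the \emph{$k$-closure} $G^{(k),\Omega}$ is the group of all permutations of $\Omega$ which preserve each $G$-orbit on $\Omega^k$, and the action is \emph{$k$-closed} when this group is $G$. If all faithful actions of $G$ are $k$-closed, then $G$ is \emph{totally $k$-closed}. The \emph{closure number} $k(G)$ is the smallest $k$ with this property. Churikov and Praeger computed it for abelian groups and raised the problem of finding it for the simple groups \cite{CP}.

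Arezoomand, Iranmanesh, Praeger, and Tracey studied the case $k=2$. Their list of totally $2$-closed nonabelian simple groups \cite[Theorem~1.1]{AIPT} is
\begin{equation}\label{eq:six}
\Ja_1,\qquad \Ja_3,\qquad \Ja_4,\qquad \mathrm{Ly},\qquad \mathrm{Th},\qquad \mathbb M,
\end{equation}
so the other twenty sporadic groups have $k(G)\geq3$. Freedman, Giudici, and Praeger \cite{FGP} proved that $k(A_n)=n-1$ and bounded $k(G)$ for the groups of Lie type. More recently, Gong, Yang, and Zeng \cite{GYZ} found infinitely many totally $3$-closed projective special linear groups.

For sporadic $G$, it is shown in \cite{FGP} that $k(G)\leq6$, with equality for $\Ma_{24}$. Setting aside $\Ma_{24}$ and the groups in \eqref{eq:six}, Question~1 of that paper reads:
\begin{quote}
Determine $k(G)$ for these remaining $19$ sporadic simple groups.
\end{quote}
We give a complete answer.

\begin{theorem}\label{main}
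The sporadic simple groups not listed in \eqref{eq:six} have the following closure numbers.
\begin{enumerate}
\item[\textup{(1)}] $k(G)=3$ if $G$ is $\Ja_2$, $\He$, $\Ru$, $\ON$, $\HN$, or $\Co_1$.
\item[\textup{(2)}] $k(G)=4$ if $G$ is $\McL$, $\Suz$, $\Co_2$, $\Fi_{22}$, $\Fi_{23}$, $\Fi_{24}'$, or $\BB$.
\item[\textup{(3)}] $k(G)=5$ if $G$ is $\Ma_{11}$, $\Ma_{22}$, $\Ma_{23}$, $\HS$, or $\Co_3$.
\item[\textup{(4)}] $k(G)=6$ if $G$ is $\Ma_{12}$ or $\Ma_{24}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our upper bounds also apply to the groups in \eqref{eq:six} with $k=3$. Thus these six groups and the six in part~(1) are precisely the totally $3$-closed sporadic groups. The value for $\Ma_{24}$ is due to \cite{FGP}, and those for $\Ma_{11}$ and $\Ma_{12}$ follow directly from multiple transitivity and the known base sizes.
\end{remark}

The upper bounds start from the base sizes computed by Burness, O'Brien, and Wilson \cite{BOW} and from the work of Liebeck, Praeger, and Saxl on closures of primitive groups \cite{LPS,PS}. Together with a reduction to two orbits, as in \cite{FGP,GYZ}, these results leave thirteen primitive actions $G/M$. For each of them we must treat every action $G/H$ with $H\leq M$. We do this without enumerating the subgroups of $M$. We first find $k$ points of $G/M$ with a small stabilizer, and then shrink that stabilizer by choosing points in the fibers above them.

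The lower bounds have three sources: multiple transitivity, outer automorphisms, and double covers of primitive actions. The last of these accounts for $\Co_3$, $\Co_2$, $\Fi_{23}$, and $\BB$, all of whose primitive actions are $3$-closed. The longest argument concerns an action of $\BB$ of degree $27143910000$. There we use an involution centralizer to reduce most triples of points to configurations in the Leech lattice. The proofs use published data on the sporadic groups, but no new machine computation.

Section~\ref{sec:prelim} contains the general reductions. The upper bounds are proved in Sections~\ref{sec:three} and~\ref{sec:upper}. Section~\ref{sec:lower} gives the lower bounds for all groups but $\BB$. In Section~\ref{sec:baby}, we treat $\BB$ and deduce Theorem~\ref{main}.

\section{Definitions and general reductions}\label{sec:prelim}

We use the notation of the Atlas \cite{Atlas}, except that symplectic groups are written $\Sp_n(q)$. Unless another source is named, maximal subgroups, subdegrees, centralizer orders, and characters are taken from there. For a sporadic group $G$, let $\kappa(G)$ be the value asserted in Theorem~\ref{main}, and put $\kappa(G)=3$ for the groups in \eqref{eq:six}.

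A \emph{$k$-point stabilizer} is the pointwise stabilizer of a $k$-tuple, whose entries need not be distinct. A permutation belongs to $G^{(k),\Omega}$ exactly when it agrees on each $k$-tuple with some element of $G$. Consequently, if $G$ has index two in $A\leq\Sym(\Omega)$, then the following are equivalent: $A\leq G^{(k),\Omega}$; the groups $A$ and $G$ have equally many orbits on $\Omega^k$; no $k$-point stabilizer of $A$ is contained in $G$.

\subsection{Quoted results}

\begin{theorem}[{\cite{LPS,PS}}]\label{thm:ps}
Let $k\geq3$, and let a sporadic simple group $G$ act primitively but not $k$-transitively on $\Sigma$. Then $G^{(k),\Sigma}$ normalizes $G$.
\end{theorem}

The normalizer of $G$ in $\Sym(\Sigma)$ is $G$ or $\Aut(G)=G.2$.

\begin{theorem}[{\cite[Theorem~1]{BOW}}]\label{thm:bow}
Let $M$ be a maximal subgroup of a sporadic simple group $G$.
\begin{enumerate}
\item[\textup{(i)}] Unless $(G,M)$ appears in Table~\ref{tab:exc}, the normalizer of $G$ in $\Sym(G/M)$ has a base of size at most $\kappa(G)$.
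\item[\textup{(ii)}] If $G=\Co_2$, then $G/M$ has a base of size at most three unless $M$ is $\UU_6(2){:}2$, $2^{10}{:}\Ma_{22}{:}2$, $\McL$, or $2^{1+8}{:}\Sp_6(2)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{lcll|lcll}
G&\kappa&M&R&G&\kappa&M&R\\ \hline
\Ja_2&3&\UU_3(3)&\LL_3(2)&\Fi_{22}&4&2.\UU_6(2)&\UU_4(3){:}2\\
\He&3&\Sp_4(4){:}2&2\times S_6&\Fi_{23}&4&2.\Fi_{22}&\OO_7(3)\\
\Ru&3&{}^2F_4(2)&\LL_2(25).2&\Fi_{24}'&4&\Fi_{23}&\OO_8^+(3){:}3\\
\Co_1&3&\Co_2&\McL&\Co_3&5&\McL{:}2&\UU_4(3){:}2\\
\Co_1&3&3.\Suz{:}2&\Ja_2.2^2&\Ma_{23}&5&\Ma_{22}&2^4{:}3\\
\McL&4&\UU_4(3)&\LL_3(4)&\Ma_{24}&6&\Ma_{23}&2^4{:}3\\
\Co_2&4&\UU_6(2){:}2&\UU_4(3).2^2&&&&
\end{array}
\]
\caption{The exceptional actions. In each case, $R$ is one of the $(\kappa-1)$-point stabilizers of $G$ on $G/M$.}\label{tab:exc}
\end{table}

\begin{theorem}[{\cite[Theorems~1 and~4]{BG}}]\label{thm:bg}
In an almost simple primitive group with socle $\Sp_4(4)$, $\UU_6(2)$, ${}^2F_4(2)'$, $\Suz$, or $\Fi_{22}$, a nonidentity element fixes at most $1/3$ of the points. If the socle is $\Suz$, an element of odd prime order fixes at most $1/4$ of the points.
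\end{theorem}

If the socle has index at most two, the same bounds hold in every faithful transitive action. Indeed, a core-free subgroup lies in a core-free maximal subgroup or in a maximal subgroup of the socle.

\subsection{Actions above a primitive action}

\begin{definition}
For $L\leq G$, let $d_k(G,L)$ be the greatest common divisor of the orders of the $k$-point stabilizers of $G$ on $G/L$. A maximal subgroup $M$ is \emph{$k$-rigid} if, for every $H\leq M$, the group $G^{(k),G/H}$ acts faithfully on $G/M$.
\end{definition}

Here $k\geq2$, so $G^{(k),G/H}$ permutes the fibers of $G/H\to G/M$ and induces a subgroup of $G^{(k),G/M}$ \cite[Lemma~2.5]{FGP}. Note that if $L\leq M\leq G$, then $d_k(G,L)$ divides both $d_k(G,M)$ and $d_k(M,L)$. The next lemma refines \cite[Lemma~2.5(d)]{FGP}.

\begin{lemma}\label{lem:kernel}
Let $H\leq M$, and let $K$ be the kernel of $G^{(k),G/H}$ on $G/M$. Then the $K$-orbits are the fibers of $G/H\to G/L$ for some $L$ with $H\leq L\leq M$. The stabilizer in $G$ of $k$ points of $G/L$ is transitive on the fiber over each of them. In particular, $|L:H|$ divides $d_k(G,L)$.
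\end{lemma}

\begin{proof}
Since $G$ normalizes $K$, the $K$-orbits form a $G$-invariant partition, which gives $L$. Take $K$-orbits $\Delta_1,\ldots,\Delta_k$, points $\alpha_i\in\Delta_i$, and $\sigma\in K$. An element of $G$ agreeing with $\sigma$ on $(\alpha_1,\ldots,\alpha_k)$ stabilizes each $\Delta_i$ and sends $\alpha_i$ to $\alpha_i^\sigma$. As $\sigma$ varies, $\alpha_i^\sigma$ runs through $\Delta_i$.
\end{proof}

Thus $M$ is $k$-rigid whenever $G/M$ has a base of size at most $k$.

For each $M$ in Table~\ref{tab:exc}, the derived subgroup $M'$ is quasisimple of index at most two. Put $Z=Z(M')$, so that $M/Z$ is almost simple. Call $L\leq M$ \emph{small} if $M'\nleq L$, or equivalently if $LZ/Z$ is core-free in $M/Z$.

\begin{proposition}\label{prop:rigid}
A subgroup $M$ in Table~\ref{tab:exc} is $k$-rigid if the following conditions hold.
\begin{enumerate}
\item[\textup{(a)}] $d_k(G,L)=1$ for every small $L\leq M$.
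\item[\textup{(b)}] No proper subgroup of $M'/Z$ has index dividing $d_k(G,M)$.
\item[\textup{(c)}] If $M'\neq M$, then $G^{(k),G/M'}$ acts faithfully on $G/M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $H<L$ in Lemma~\ref{lem:kernel}. Then $M'\leq L$ by (a). Hence $|M':H\cap M'|$ divides $|L:H|$, and so divides $d_k(G,M)$. By (b), we have $M'\leq H$. Thus $H=M'$ and $L=M$, contrary to (c).
\end{proof}

To verify (a), we choose points in fibers so as to reduce a given stabilizer. This device is used for parabolic subgroups in \cite[Lemma~4.10]{GYZ}, and we combine it with the probabilistic method of Liebeck and Shalev \cite{LS}. For $\alpha\in G/M$, let $Z_\alpha$ be the conjugate of $Z$ which is normal in $G_\alpha$.

\begin{lemma}\label{lem:small}
Let $T$ be the stabilizer of $\alpha_1,\ldots,\alpha_k\in G/M$, and let $L\leq M$ be small.
\begin{enumerate}
\item[\textup{(i)}] If $Z=1$ and $|T|$ is a product of at most $k$ primes, then $d_k(G,L)=1$.
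\item[\textup{(ii)}] Let $p$ be a prime. Suppose that elements of order $p$ fix at most $1/m$ of the points in every faithful transitive action of $M/Z$. If $j$ of the groups $T\cap Z_{\alpha_i}$ have order prime to $p$, and $T$ has fewer than $m^j$ subgroups of order $p$, then $p\nmid d_k(G,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\beta_i\in G/L$ above $\alpha_i$, so that the stabilizer of $(\beta_1,\ldots,\beta_k)$ lies in $T$. In (i), the group $T$ is faithful on each of the $k$ fibers. Each successive choice can therefore reduce the current stabilizer properly, until it is trivial. In (ii), choose the $\beta_i$ uniformly and independently. A given subgroup of order $p$ in $T$ fixes all of them with probability at most $m^{-j}$. Hence some choice is fixed by no such subgroup.
\end{proof}

Suitable groups $T$ can often be found by averaging. If $\pi=1_M^G$, then the mean number of subgroups of order $p$ fixing a $k$-tuple from $G/M$ is
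\[
E_p=\frac1{p-1}\sum_x|x^G|\left(\frac{\pi(x)}{\pi(1)}\right)^k,
\]
where $x$ runs over representatives of the classes of elements of order $p$.

Condition (c) concerns a double cover. Suppose that a maximal subgroup $M$ of a simple group $G$ satisfies $|M:M'|=2$. For $\alpha\in G/M$, let $\lambda_\alpha\colon G_\alpha\to\{\pm1\}$ be the nontrivial character. We say that $g\in G$ \emph{reverses} a tuple $(\alpha_1,\ldots,\alpha_k)$ if it fixes each $\alpha_i$ and $\lambda_{\alpha_i}(g)=-1$ for all $i$. The tuple is then called \emph{reversible}.

\begin{lemma}\label{lem:cover}
In this situation the following hold.
\begin{enumerate}
\item[\textup{(i)}] If every $k$-tuple from $G/M$ is reversible, then the action on $G/M'$ is not $k$-closed.
\item[\textup{(ii)}] Condition \textup{(c)} holds if $\lambda_{\alpha_1}$ is trivial on the stabilizer of some tuple $(\alpha_1,\ldots,\alpha_k)$.
\item[\textup{(iii)}] Condition \textup{(c)} holds if some $k$-tuple is not reversible and there are $\alpha\neq\beta$ with $\lambda_\alpha=\lambda_\beta$ on $G_{\alpha,\beta}$.
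\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ interchange the two points in every fiber of $G/M'\to G/M$. It centralizes $G$, so $\tau\notin G$. It lies in the $k$-closure exactly when every $k$-tuple is reversible, which proves (i). Part (ii) follows from Lemma~\ref{lem:kernel}. In (iii), an element of the kernel on $G/M$ moves the points over $\alpha$ if and only if it moves those over $\beta$. The orbital graph of $(\alpha,\beta)$ is connected by primitivity. Hence the kernel lies in $\gen\tau$, and it does not contain $\tau$.
\end{proof}

\subsection{Intransitive actions}
The passage to two orbits in the next proof follows \cite[Lemma~2.3]{FGP} and \cite[Proposition~2.2]{GYZ}.

\begin{proposition}\label{prop:reduction}
Let $G$ be sporadic and let $k=\kappa(G)$. Suppose that every pair $(G,M)$ in Table~\ref{tab:exc} satisfies \textup{(a)}, \textup{(b)}, \textup{(c)}, and the following condition.
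\begin{enumerate}
\item[\textup{(d)}] If $\Aut(G)\neq G$, then some $k$-point stabilizer of $\Aut(G)$ on $G/M$ lies in $G$.
\end{enumerate}
Then $G$ is totally $k$-closed.
\end{proposition}

\begin{proof}
The group $G$ has no $k$-transitive action. By Theorems~\ref{thm:ps} and~\ref{thm:bow} and condition (d), every primitive action is $k$-closed. Every maximal subgroup is $k$-rigid, so every faithful transitive action is $k$-closed.

Suppose that some faithful action is not $k$-closed. Then an element of its closure is induced by different elements of $G$ on two nontrivial orbits $\Omega_1$ and $\Omega_2$. Since the diagonal subgroup is maximal in $G\times G$, the closure induces $G\times G$ on $\Omega_1\sqcup\Omega_2$. Therefore every $(k-1)$-point stabilizer of $G$ on either orbit is transitive on the other. The same holds for primitive quotients $\Sigma_1$ and $\Sigma_2$ of these orbits. We may assume that $|\Sigma_1|\leq|\Sigma_2|$.

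If $\Sigma_1$ has a base $(\alpha_1,\ldots,\alpha_k)$, then the stabilizer of $(\alpha_1,\ldots,\alpha_{k-1})$ has a fixed point and a regular orbit on $\Sigma_1$. Its order is thus less than $|\Sigma_2|$, a contradiction. Hence $\Sigma_1$ occurs in Table~\ref{tab:exc}, and the group $R$ is transitive on $\Sigma_2$. In particular $\Sigma_2\not\cong\Sigma_1$. However, no maximal subgroup of $G$ outside the class of $M$ has index dividing $|R|$.
\end{proof}

\section{The totally $3$-closed groups}\label{sec:three}

In this section $k=3$. We check the conditions of Proposition~\ref{prop:reduction} for the first five entries of Table~\ref{tab:exc}, omitting those which are vacuous.

\begin{proposition}\label{prop:j2}
The group $\Ja_2$ is totally $3$-closed.
\end{proposition}

\begin{proof}
On its suborbit of length $36$, the group $M=\UU_3(3)$ has subdegrees $1,7,7,21$, whereas $\UU_3(3){:}2$ has subdegrees $1,14,21$. This gives (d). It also gives a $3$-point stabilizer of order $168/21=8$. Thus (b) holds, and (a) follows from Lemma~\ref{lem:small}(i).
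\end{proof}

\begin{proposition}
The group $\He$ is totally $3$-closed.
\end{proposition}

\begin{proof}
On the $2058$ cosets of $M$, the group $\He$ has rank five and $\He{:}2$ has rank four. So (d) holds. Let $\mu$ be induced from the nontrivial linear character of $M$. Both $\pi$ and $\mu$ vanish on the nonidentity classes not shown below.
{\small
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|ccccccccccccc}
x&2A&2B&3A&4A&4B&4C&5A&6A&8A&10A&12A&15A&17A,B\\ \hline
|C_G(x)|&161280&21504&7560&672&384&128&300&72&16&20&12&15&17\\
\pi&154&42&42&14&18&2&8&10&2&4&2&2&1\\
\mu&-70&42&42&-14&-6&2&8&2&-2&0&-2&2&1
\end{array}
\]}
We obtain $E_2<13$, $E_3<3$, and $E_5,E_{17}<1$. Hence (a) follows from Lemma~\ref{lem:small}(ii) with $m=j=3$. Moreover, $d_3(G,M)$ is prime to $85$. The maximal subgroups of $\Sp_4(4)$ have indices $85$, $120$, $136$, and $1360$, so (b) holds.

By Mackey's formula, $\gen{\mu^r,1}$ counts the orbits of $r$-tuples on whose stabilizer $\lambda_{\alpha_1}\cdots\lambda_{\alpha_r}$ is trivial. The table gives $\gen{\mu^2,1}=2$ and $\gen{\mu^3,1}=10$. The first equality provides $\alpha\neq\beta$ with $\lambda_\alpha=\lambda_\beta$ on $G_{\alpha,\beta}$. The second provides a triple which is not reversible. Now (c) follows from Lemma~\ref{lem:cover}(iii).
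\end{proof}

\begin{proposition}
The group $\Ru$ is totally $3$-closed.
\end{proposition}

\begin{proof}
The degree is $4060$. The classes of elements of prime order meeting $M$ are $2A$, $3A$, $5A$, and $13A$. Their centralizers have orders $245760$, $2160$, $1000$, and $52$, and the values of $\pi$ are $92$, $10$, $10$, and $4$. Thus $E_2<7$, and $E_p<1$ for odd $p$. Lemma~\ref{lem:small}(ii) gives (a). Also $d_3(G,M)$ is a power of two, which gives (b).

On the suborbit of length $2304$, the Tits group $M'$ has permutation character $1a+27ab+351a+624ab+650a$. The two constituents of degree $624$ are interchanged by $M$. Hence $M$ has fewer orbits than $M'$ on pairs from this suborbit, and the stabilizer in $M$ of some pair lies in $M'$. Lemma~\ref{lem:cover}(ii) gives (c).
\end{proof}

\begin{proposition}\label{prop:co1}
The group $\Co_1$ is totally $3$-closed.
\end{proposition}

\begin{proof}
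Suppose first that $M=\Co_2$, and let $L<M$. Either $d_3(M,L)=1$, or $L$ lies in one of the four subgroups in Theorem~\ref{thm:bow}(ii). These lie respectively in the maximal subgroups $\UU_6(2){:}S_3$, $2^{11}{:}\Ma_{24}$, $\Co_3$, and $2^{1+8}.\OO_8^+(2)$ of $\Co_1$, whose coset actions have bases of size three. This proves (a). Since $2^{10}{:}\Ma_{22}{:}2$ is a $2$-point stabilizer, $d_3(G,M)$ is divisible by neither $23$ nor $25$. The only maximal subgroup of $\Co_2$ of index prime to $23$ is $\Ma_{23}$, and its index is divisible by $25$. This proves (b).

Now let $M=3.\Suz{:}2$, so that $G/M$ is the set of $1545600$ subgroups generated by $3A$-elements. The classes of involutions have sizes $46621575$, $2065694400$, and $10680579000$, and $\pi$ takes the values $4480$, $2912$, and $1024$ on them. Thus $E_2<19$. By Lemma~\ref{lem:small}(ii), $d_3(G,L)$ is odd for every small $L$.

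The group $G$ has a subgroup $A_7$ with normalizer $(A_7\times\LL_2(7)){:}2$ whose $3$-cycles lie in $3A$. Let $T$ be the stabilizer of the three points
\[\gen{(1\,2\,3)},\qquad \gen{(3\,4\,5)},\qquad \gen{(5\,6\,7)}.\]
These subgroups generate $A_7$. Hence $T$ is an extension of $\LL_2(7)$ by the subgroup $\gen{(1\,2),(6\,7)}$ of $S_7$. It meets the three given subgroups trivially, and it has $28$ subgroups of order $3$ and $8$ of order $7$. Lemma~\ref{lem:small}(ii) with $m=4$ and $j=3$ completes the proof of (a). Since $|T|=672<1782$, condition (b) holds. Finally, $T$ centralizes $(3\,4\,5)$, so (c) follows from Lemma~\ref{lem:cover}(ii).
\end{proof}

\section{The remaining upper bounds}\label{sec:upper}

\subsection{Two Mathieu groups, $\McL$, and $\Co_3$}

\begin{lemma}\label{lem:mcl}
In its action of degree $275$, the group $\McL{:}2$ has a $4$-point stabilizer of order $12$ which is contained in $\McL$.
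\end{lemma}

\begin{proof}
Take two points with stabilizer $\LL_3(4)$ in $\McL$, and let $A=\LL_3(4).2$ be their stabilizer in $\McL{:}2$. Outer involutions of $\McL{:}2$ have centralizer $2\times\Ma_{11}$, of order prime to $7$. So $A$ is neither $2\times\LL_3(4)$ nor the extension by a field automorphism. Its outer elements therefore act as correlations of the projective plane of order four.

The group $\LL_3(4)$ has orbits of lengths $56$ and $105$. Their points correspond, through their stabilizers, to a class of hyperovals and to the flags of the plane. Take as the third point a hyperoval, and as the fourth a flag $(p,\ell)$ with $p$ on the hyperoval. A correlation normalizing the hyperoval stabilizer $A_6$ maps the six points of the hyperoval to its six external lines, and so cannot fix $(p,\ell)$. Since $A_6$ is transitive on the $30$ flags of this kind, the stabilizer of the four points has order $12$.
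\end{proof}

\begin{proposition}\label{prop:smallupper}
The groups $\McL$, $\Co_3$, $\Ma_{23}$, and $\Ma_{24}$ are totally $\kappa(G)$-closed.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:mcl} gives a $\kappa(G)$-point stabilizer of order $12$ for $\McL$ and for $\Co_3$. It also gives (d) for $\McL$ and, by Lemma~\ref{lem:cover}(ii), condition (c) for $\Co_3$. The two Mathieu groups have $\kappa(G)$-point stabilizers of order $3$. In all four cases (b) is immediate, and (a) follows from Lemma~\ref{lem:small}(i).
\end{proof}

\subsection{The group $\Co_2$}\label{ss:leech}
We use the standard coordinates for the Leech lattice $\Lambda$, with inner product $\frac18\sum x_iy_i$ \cite[Chapters~10 and~11]{CS}. Let $X$ be the set of the last $22$ positions, and let $\mathcal C$ be the set of $2^{10}$ Golay codewords contained in $X$. A \emph{hexad} is a set $h\subset X$ such that $h\cup\{1,2\}$ is an octad.

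The group $\Co_2$ is the stabilizer of $v=(4,4;0^{22})$. As $x$ runs over the minimal vectors with $(x,v)=2$, the $4600$ vectors $x-v/2$ span $2300$ one-dimensional subspaces, which we call \emph{axes}. They are spanned by vectors of three types:
\begin{enumerate}
\item[(A)] $(2,-2;\pm4e_j)$ with $j\in X$, giving $44$ axes;
\item[(B)] vectors with entries $\pm2$ on a hexad and $0$ elsewhere, with an even number of minus signs, giving $1232$ axes;
\item[(C)] $(1,-1;\pm1^{22})$, with the signs running over a coset of $\mathcal C$, giving $1024$ axes.
\end{enumerate}
The stabilizer of an axis $\alpha$ is $\UU_6(2){:}2$, and $\lambda_\alpha$ is the sign with which it acts on $\alpha$.

Put $u=(4,-4;0^{22})$. The stabilizer $N=2^{10}{:}\Ma_{22}{:}2$ of $\gen u$ consists of the products $\rho\varepsilon_w$, where $\rho\in\Ma_{22}{:}2$ permutes the coordinates and $\varepsilon_w$ changes the signs on $w\in\mathcal C$. We call $\rho$ \emph{outer} if it interchanges the first two positions. This happens exactly when $\rho\varepsilon_w$ negates $u$.

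\begin{proposition}\label{prop:co2upper}
The group $\Co_2$ is totally $4$-closed.
\end{proposition}

\begin{proof}
Choose disjoint hexads $h,h'$ and a point $j\in X$ outside both. Let $T$ be the stabilizer of the four axes spanned by $(2,-2;\pm4e_j)$ and by the vectors of type~B with positive entries on $h$ and on $h'$. The first two vectors are not orthogonal and have sum $u$, so $T\leq N$.

Let $\rho\varepsilon_w\in T$. Then $\rho$ lies in the stabilizer $3^2{:}D_8$ of $(h,h',j)$, the word $w$ is constant on each of $h$ and $h'$, and $j\in w$ if and only if $\rho$ is outer. No octad is disjoint from the dodecad $h\cup h'$. Hence a word of $\mathcal C$ is determined by its restriction to $h\cup h'$, and
\[w\in\{\varnothing,\ X\setminus h,\ X\setminus h',\ h\cup h'\}.\]
It follows that $T$ is an extension of a group of order two by $3^2{:}D_8$. It has at most $43$ involutions and four subgroups of order $3$, so (a) holds by Lemma~\ref{lem:small}(ii). Since $|T|=144<672$, condition (b) holds.

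None of the four words contains $h\cup h'\cup\{j\}$, so our quadruple is not reversible. For nonorthogonal axes $\alpha,\beta$ we have $\lambda_\alpha=\lambda_\beta$ on $G_{\alpha,\beta}$. Lemma~\ref{lem:cover}(iii) now gives (c).
\end{proof}

\subsection{The Fischer groups}\label{ss:fischer}
Here $G/M$ is the class of $3$-transpositions, and the stabilizer of a tuple is its centralizer. We recall two standard facts; see \cite{Aschbacher,Atlas}. In $\Fi_{22}$, the $693$ other transpositions commuting with a transposition $a$ correspond to the isotropic points of the unitary space for $C(a)/\gen a\cong\UU_6(2)$. In $\Fi_{24}$, two noncommuting transpositions $a,b$ satisfy
\[N(\gen{ab})=\gen{a,b}\times C(a,b),\qquad C(a,b)\cong\OO_8^+(3){:}S_3.\]
The transpositions in $C(a,b)$ form three $\OO_8^+(3)$-classes $D_1,D_2,D_3$ of size $1080$, one over each involution of $S_3$.

\begin{proposition}\label{prop:fiupper}
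The groups $\Fi_{22}$, $\Fi_{23}$, and $\Fi_{24}'$ are totally $4$-closed.
\end{proposition}

\begin{proof}
Let $G=\Fi_{22}$, and fix a transposition $a$. In the unitary space, choose isotropic vectors with
\[(x_1,x_2)(x_2,x_3)(x_3,x_1)\in\FF_4\setminus\FF_2.\]
This product depends only on the three points $\gen{x_i}$, and it is conjugated by the outer elements of $\UU_6(2).2$. Hence the centralizer $T$ in $\Fi_{22}{:}2$ of $a$ and the three corresponding transpositions lies in $G$. This is (d).

The $x_i$ span a nondegenerate $3$-space, on which an isometry fixing the three points is scalar. Thus $T/\gen a\cong\mathrm{SU}_3(2)=3^{1+2}{:}Q_8$. So $|T|=432<672$, which gives (b). The group $T$ has at most $19$ involutions and $13$ subgroups of order $3$, and $a$ is the only one of the four transpositions in $T$. Lemma~\ref{lem:small}(ii) with $m=j=3$ gives (a).

Let $G=\Fi_{23}$, and let $L<2.\Fi_{22}$ be small. If $LZ/Z$ lies in $2.\UU_6(2)$, then $L$ lies in the maximal subgroup $2^2.\UU_6(2).2$ of $G$, and $d_4(G,L)=1$. Otherwise $d_4(M,L)\leq2$ by Theorem~\ref{thm:bow}, so only the prime $2$ remains. The classes of involutions have sizes $31671$, $55582605$, and $12839581755$, and $\pi$ takes the values $3511$, $695$, and $183$. Thus $E_2<33$. The proportion of quadruples in which some entry commutes with the other three is at most $4(3511/31671)^3<1/2$. Hence some quadruple has no such entry and is centralized by fewer than $66$ involutions. Lemma~\ref{lem:small}(ii) with $m=3$ and $j=4$ gives (a). The $2$-point stabilizers $2^2.\UU_6(2)$ and $\OO_7(3)$ show that $d_4(G,M)$ is prime to $11\cdot13$. No proper subgroup of $\Fi_{22}$ has order divisible by $11\cdot13$, so (b) holds.

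Finally, let $G=\Fi_{24}'$ and $L<\Fi_{23}$. Either $d_4(M,L)=1$, or $L$ lies in $2.\Fi_{22}$ and hence in the maximal subgroup $2.\Fi_{22}{:}2$ of $G$. This gives (a). The order of $R$ is prime to $17\cdot23$, and no proper subgroup of $\Fi_{23}$ has order divisible by $17\cdot23$. This gives (b). For (d), take noncommuting $a,b$ together with $c\in D_1$ and $d\in D_2$. The images of $c$ and $d$ generate $S_3$, whose center is trivial. Hence the centralizer of $a,b,c,d$ in $\Fi_{24}$ lies in $\OO_8^+(3)\leq G$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every sporadic simple group $G$ is totally $\kappa(G)$-closed.
\end{theorem}

\begin{proof}
The groups in Table~\ref{tab:exc} are covered by Propositions~\ref{prop:j2}--\ref{prop:co1} and~\ref{prop:smallupper}--\ref{prop:fiupper}. For the others, the hypothesis of Proposition~\ref{prop:reduction} is vacuous.
\end{proof}

\section{Lower bounds}\label{sec:lower}

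\subsection{Actions of small degree}
We regard the vertices of the Higman--Sims graph as a base vertex, the $22$ points of $X$, and the $77$ hexads. The stabilizers of the base vertex in $\HS$ and $\HS{:}2$ are $\Ma_{22}$ and $\Ma_{22}{:}2$.

\begin{lemma}\label{lem:hs}
Any three vertices of the Higman--Sims graph are fixed by an outer element of $\Ma_{22}{:}2$.
\end{lemma}

\begin{proof}
We list the centralizer order in $\Ma_{22}$ and the number of fixed vertices, first for the inner classes and then for the outer ones.
\[
\begin{array}{cccccccccc}
1A&2A&3A&4A&4B&5A&6A&7A,B&8A&11A,B\\ \hline
443520&384&36&32&16&5&12&7&8&11\\
100&20&10&8&4&5&2&2&2&1
\end{array}
\]
\[
\begin{array}{ccccccccc}
2B&2C&4C&4D&6B&8B&10A&12A&14A,B\\ \hline
1344&320&48&32&6&8&5&6&7\\
30&6&2&10&6&4&1&2&2
\end{array}
\]
The cube of the number of fixed vertices has mean $100$ on each coset of $\Ma_{22}$. So both groups have $100$ orbits on triples.
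\end{proof}

\begin{proposition}\label{prop:smalllower}
If $G$ is a Mathieu group, $\HS$, $\McL$, $\Suz$, or $\Co_3$, then $k(G)\geq\kappa(G)$.
\end{proposition}

\begin{proof}
The Mathieu groups other than $\Ma_{22}$ are $(\kappa(G)-1)$-transitive in their natural actions, so the $(\kappa(G)-1)$-closure is a symmetric group. In $\Ma_{22}$, the stabilizer of three points has orbits of the distinct lengths $3$ and $16$ on the rest. Hence $\Ma_{22}{:}2$ lies in the $4$-closure. By Lemma~\ref{lem:hs}, the group $\HS{:}2$ lies in the $4$-closure of $\HS$ on $100$ points.

Consider $\McL$ on its rank three graph with $275$ vertices. A vertex stabilizer has characters $1+21+90$ and $1+21+140$ on its nontrivial suborbits. There are therefore eight orbits on triples of distinct vertices, one for each graph on three labeled vertices. These are preserved by $\McL{:}2$.

For $\Suz$ on $1782$ vertices, the corresponding characters are $1+65+350$ and $1+350+364+650$, giving nine orbits. The extra orbit arises because $G_2(4)$ has subdegrees $1,20,320,1024$ on the $1365$ nonneighbors of a vertex. Each orbit is thus determined by its labeled graph and its length, and is preserved by $\Suz{:}2$.

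Finally, let $\Co_3$ act on $276$ points, with stabilizer $\McL{:}2$. For $\alpha\neq\beta$, both $\lambda_\alpha$ and $\lambda_\beta$ restrict to the nontrivial linear character of $G_{\alpha,\beta}\cong\UU_4(3){:}2$. By the result for $\McL$, the character $\lambda_\alpha$ is nontrivial on the stabilizer of $\alpha$ and any three further points. So every quadruple is reversible, and the action of degree $552$ is not $4$-closed.
\end{proof}

\subsection{Axes in the Leech lattice}
We return to the notation of Section~\ref{ss:leech}. Fix a hexad $h_0$ and put $\varepsilon=\varepsilon_{X\setminus h_0}$. This is a $2A$-involution of $\Co_2$, with centralizer $C_\varepsilon=2^{1+8}{:}\Sp_6(2)$ of index $56925$.

Let $\mathcal F$, $\mathcal N$, and $\mathcal M$ be the sets of axes which $\varepsilon$ fixes pointwise, negates, and moves. The set $\mathcal F$ consists of $12$ axes of type~A and the $16$ of type~B on $h_0$, and no two of these are orthogonal. The set $\mathcal N$ consists of the axes of type~B on the $16$ hexads disjoint from $h_0$. Thus
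\[|\mathcal F|=28,\qquad |\mathcal N|=256,\qquad |\mathcal M|=2016.\]
The action of $\Co_2$ on the cosets of $C_\varepsilon$ is multiplicity-free \cite{BL}, and the action on axes has rank three. So these three sets are the $C_\varepsilon$-orbits.

Parts (ii) and (iii) of the next lemma will be used for the Baby Monster.

\begin{lemma}\label{lem:axes}
The following hold.
\begin{enumerate}
\item[\textup{(i)}] Any three axes are negated by a conjugate of $\varepsilon$. In particular, $k(\Co_2)\geq4$.
\item[\textup{(ii)}] Any two orthogonal axes are negated by an element of $N$ which also negates $u$.
\item[\textup{(iii)}] Any two orthogonal axes are negated by an element of $C_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the suborbits of lengths $891$ and $1408$, the group $\UU_6(2)$ has characters $1+22+252+616$ and $1+252+1155$. Hence $\Co_2$ has at most nine orbits on triples of distinct axes. Our spanning vectors have inner products $0$ or $\pm1$, and up to sign changes there are nine possible Gram matrices for such a triple.

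The hexads disjoint from $h_0$ form a $2$-$(16,6,2)$ design, so we may choose three of them which meet in pairwise disjoint pairs. Each has two points outside the other two. We can therefore prescribe the signs of vectors of type~B on the intersections, and so realize all nine Gram matrices within $\mathcal N$. Thus every orbit contains a triple negated by $\varepsilon$. With Lemma~\ref{lem:cover}(i), this proves (i).

For (ii), let $x$ and $y$ span orthogonal axes. They are not both of type~A. Suppose first that $x$ has type~C. Since $2^{10}$ is regular on the axes of this type, the stabilizer of $\gen x$ in $N$ maps isomorphically onto $\Ma_{22}{:}2$. Change the signs of the basis vectors so that $x=(1,-1;1^{22})$. The element of the stabilizer over an outer $\rho$ then negates $u$ and acts as $-\rho$ on the coordinates in $X$. It suffices to find an outer $\rho$ fixing the restriction of $y$ to $X$. If $y$ has type~A, then $\rho$ must fix a point. If $y$ has type~B, it must preserve two complementary triples in a hexad. If $y$ has type~C, it must preserve a dodecad in $X$. All three are possible, because $\Ma_{22}$ is transitive on the points, on the ordered bisections of hexads, and on the dodecads in $X$.

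Now suppose that $y$ has type~B, on a hexad $h$, and that $x$ has type~A at a point $j$ or type~B on a hexad $h'$. Orthogonality gives $j\notin h$ or $h'\neq h$, respectively. By Lemma~\ref{lem:hs}, there is an outer $\rho$ fixing $h$ and $j$, or fixing $h$, $h'$, and each of the at most two points in $h\cap h'$. Let $Y$ be the union of $\{1,2\}$ and the supports of $x$ and $y$. The requirement that $\rho\varepsilon_w$ negate $x$ and $y$ prescribes $w\cap Y$ consistently, and the prescribed set meets each of our hexads evenly.

The Golay code is self-dual, so such a word $w$ exists provided that the codewords inside $Y$ are spanned by the octads containing our hexads. This is clear when $|Y|=9$. Otherwise, either $|Y|=12$, or $|Y|=14$ and $Y$ contains a dodecad. The nonzero words of a three-dimensional code on $Y$ have mean weight at most $4|Y|/7$, which in both cases is incompatible with minimum weight $8$. This proves (ii).

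In (iii), we may use $\varepsilon$ if both axes lie in $\mathcal N$. Otherwise, after conjugating in $C_\varepsilon$, we may assume that one of them has type~A. In the proof of (ii), the element $\rho$ was then required to fix only a point and at most one hexad. By Lemma~\ref{lem:hs}, we may require it to fix $h_0$ as well, and then $\rho\varepsilon_w\in C_\varepsilon$.
\end{proof}

\subsection{The Fischer groups}
A \emph{line} is a set $\{a,b,a^b\}$, where $a$ and $b$ are noncommuting $3$-transpositions. Two distinct intersecting lines generate $S_4$, $3^2{:}2$, or $3^{1+2}{:}2$. In the last two cases the nine transpositions form an affine plane, and no two of them commute \cite{Aschbacher}.

\begin{lemma}\label{lem:noplane}
Let $a$ and $b$ be involutions of a group such that $ab$ has order $3$ and $N(\gen{ab})=\gen{a,b}\times C(a,b)$. Then $a$ and $b$ lie in no generalized dihedral subgroup $3^2{:}2$.
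\end{lemma}

\begin{proof}
An involution of such a subgroup normalizes $\gen{ab}$, and so commutes with an involution of $\gen{a,b}$. But distinct involutions of $3^2{:}2$ do not commute.
\end{proof}

\begin{proposition}\label{prop:fi22lower}
Any three transpositions of $\Fi_{22}$ are centralized by an outer element of $\Fi_{22}{:}2$. In particular, $k(\Fi_{22})\geq4$.
\end{proposition}

\begin{proof}
We show that $\Fi_{22}{:}2$ preserves the $\Fi_{22}$-orbit of each triple $(a,b,c)$. The group $\UU_6(2)$ acts on the $693$ transpositions commuting with $a$ and on the $1408$ lines through $a$, with characters $1+252+440$ and $1+252+1155$. Both actions have rank three, and there are two orbits on their product. It follows that the orbit of a triple with two commuting entries is determined by which entries commute and which are equal. If $b$ commutes with $c^a$, we apply this to $(a,b,c^a)$.

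The remaining triples generate affine planes. By the rank three property on lines, $\Fi_{22}$ is transitive on these planes. It is enough to find one plane whose stabilizer induces its full affine group, since the remaining triples then form a single orbit.

The transpositions in a subgroup $\Omega_7(3)$ are the negatives of one class of reflections. Let $x$ be the vector of such a reflection, and let $U\leq x^\perp$ be totally singular of dimension two. The vectors in $x+U$ give an affine plane. By Witt's theorem, every affine transformation of $x+U$ extends to an isometry. The space $\gen{x,U}^\perp$ contains vectors of both nonzero norms, and their reflections can be used to adjust this isometry into $\Omega_7(3)$.
\end{proof}

We now work in $\Fi_{24}$. Fix noncommuting transpositions $a$ and $b$, and let $D_1,D_2,D_3$ be as in Section~\ref{ss:fischer}. The group $\OO_8^+(3)$ acts projectively on three orthogonal spaces $V_1,V_2,V_3$, which are permuted by triality. The set $D_i$ acts on $V_i$ as the reflections in one class of nonsingular points, and we identify it with that class.

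\begin{lemma}\label{lem:fi24triples}
Let $c$ be a transposition outside $\gen{a,b}$ which does not commute with $a$, and let $Y_c$ be the set of transpositions commuting with $a$, $b$, and $c$.
\begin{enumerate}
\item[\textup{(i)}] If $\gen{a,b,c}\cong S_4$, then $C(a,b,c)\cong\OO_8^+(2).S_3$, and each $Y_c\cap D_i$ is a root system $E_8$ reduced modulo $3$. In particular, it meets every subspace of codimension at most two in $V_i$.
\item[\textup{(ii)}] Otherwise $Y_c\cap D_i=D_i\cap U_i^\perp$, where the $U_i\leq V_i$ are totally singular $2$-spaces corresponding under triality.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C(a)/\gen a\cong\Fi_{23}$ has subdegrees $1,28431,109200$ on the $137632$ lines through $a$. A line through $a$ generates $S_4$ with $b$ exactly when it contains a transposition other than $b$ commuting with $b$, and this transposition is then unique. So there are $31671-3240=28431$ such lines.

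Each of the $31671$ transpositions in $C(a)\setminus\{a\}$ centralizes $137632\cdot3240/31671=14080$ lines through $a$. If $t_1$ and $t_2$ denote the values of $|Y_c|$ in the two cases, then
\[28431\,t_1+109200\,t_2=3240\cdot14079.\]
The only solution in nonnegative integers is $t_1=360$, $t_2=324$.

In case (i), the group $C(a,b,c)$ has index $28431$ in $C(a,b)$. The only proper subgroups of $\OO_8^+(3)$ of index dividing $28431$ are the groups $\OO_8^+(2)$, which have exactly this index and arise from the $E_8$ lattice modulo $3$. Thus $C(a,b,c)\cong\OO_8^+(2).S_3$ and $|Y_c\cap D_i|=120$. A reflection normalizing $W(E_8)'$ lies in $W(E_8)$, so these $120$ points are given by the roots. In suitable coordinates they include all $e_r\pm e_s$ with $r\neq s$. Under any linear map $\FF_3^8\to\FF_3^2$, two of the eight vectors $e_r$ have the same image up to sign. This proves (i).

In case (ii), Lemma~\ref{lem:noplane} shows that $\gen{a,b,c}$ has a central element $y$ of order $3$. The centralizer of $y$ in $C(a,b)$ contains $C(a,b,c)$, whose index divides $2\cdot109200$. So this centralizer has order divisible by $3^{12}$, and $y$ is a long root element of $\OO_8^+(3)$. Put $U_i=[V_i,y]$. The members of $D_i$ commuting with $y$ are the $108$ points of $D_i\cap U_i^\perp$. Since $Y_c$ centralizes $y$ and $|Y_c|=3\cdot108$, part (ii) follows.
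\end{proof}

\begin{proposition}\label{prop:fi23lower}
Let $a,b,c,d$ be transpositions of $\Fi_{24}$ such that none of $b,c,d$ commutes with $a$. Then some transposition commutes with all four. Consequently, $k(\Fi_{23})\geq4$ and $k(\Fi_{24}')\geq4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fi24triples}, we may assume that $b,c,d$ lie on distinct lines through $a$.

Suppose first that two of these lines generate an affine plane, say those through $b$ and $c$. Write $Y_c\cap D_i=D_i\cap U_i^\perp$. If $\gen{a,b,d}\cong S_4$, then $Y_d$ meets $U_1^\perp$ and we are done. Otherwise $Y_d\cap D_i=D_i\cap (U_i')^\perp$ for totally singular $2$-spaces $U_i'$. Unless $U_i+U_i'$ is totally singular of dimension four, its orthogonal complement contains a nondegenerate plane, and hence a point of $D_i$. This exception cannot occur for all $i$, because a triality carries two $2$-spaces in a common totally singular $4$-space to two $2$-spaces with a common point.

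Suppose next that any two of the three lines generate $S_4$. Replacing $c$ by $c^a$ and $d$ by $d^a$ where necessary, we may assume that $c$ and $d$ commute with $b$. Now $c$ commutes with $d^a$ or with $d$. In the first case $e=c^d$ commutes with $a$ and $b$, so $e\in D_i$ for some $i$. By Lemma~\ref{lem:fi24triples}(i), some member of $Y_c\cap D_i$ is orthogonal to $e$. It commutes with $e$ and $c$, and hence with $d$.

In the second case, $d$ is one of the $3510$ transpositions of $C(b,c)/\gen{b,c}\cong\Fi_{22}$. The image of $C(a,b,c)$ in this group is the maximal subgroup $\OO_8^+(2){:}S_3$. The permutation characters $1+429+3080$ and $1+3080+13650+45045$ show that it has two orbits on the transpositions, namely $Y_c$ and its complement. Since the commuting graph on the $3510$ transpositions is connected, every member of the complement commutes with a member of $Y_c$. This proves the first assertion.

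Let $\Fi_{23}=C(a)\cap\Fi_{24}'$ act on the $275264$ transpositions which do not commute with $a$. Conjugation by $a$ is a nontrivial permutation centralizing $\Fi_{23}$. If a transposition $x$ commutes with $a,b,c,d$, then $ax\in\Fi_{23}$ agrees with $a$ on $(b,c,d)$. Hence this action is not $3$-closed.

Finally, in any triple of transpositions, some entry commutes with both of the others or with neither of them. In either case the triple is centralized by a transposition. So $\Fi_{24}$ lies in the $3$-closure of $\Fi_{24}'$ on $306936$ points.
\end{proof}

\section{The Baby Monster and the proof of the main theorem}\label{sec:baby}

Let $D$ be the class $2A$ of $\BB$, consisting of $13571955000$ transpositions. For $a\in D$ we have $C(a)\cong2.{}^2E_6(2){:}2$, so the character $\lambda_a$ is defined. We shall prove that every triple from $D$ is reversible. The following facts can be found in \cite{Atlas,Stroth,Wilson,BMW}.

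\begin{enumerate}
\item[(B1)] For distinct $a,b\in D$, the product $ab$ lies in $2B$, $2C$, $3A$, or $4B$. We call this class the \emph{type} of the pair. The four types give the suborbits of $C(a)$, of lengths $3968055$, $23113728$, $2370830336$, and $11174042880$. The value $\lambda_a(b)$ is $1$ for type $2B$ and $-1$ for type $2C$. The group $C(a)$ has rank four on the suborbit of type $2C$.

\item[(B2)] For type $3A$, we have $N(\gen{ab})=\gen{a,b}\times C(a,b)$ and $C(a,b)\cong\Fi_{22}{:}2$. On this group both $\lambda_a$ and $\lambda_b$ have kernel $\Fi_{22}$. The members of $D$ in $C(a,b)$ are the $3510$ transpositions of $\Fi_{22}$ and a class of $61776$ outer involutions. Each of the latter commutes with some of the former.

\item[(B3)] For type $2C$, we have $C(a,b)=\gen{a,b}\times F_4(2)$. This has index two in $C(ab)$, whose other elements interchange $a$ and $b$ and induce outer automorphisms of $F_4(2)$.

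\item[(B4)] For $z\in2B$, we have $C(z)=Q_z.\Co_2$, where $Q_z$ is extraspecial of order $2^{23}$. The module $Q_z/\gen z$ is the section $v^\perp/\gen v$ of $\Lambda/2\Lambda$. Its nonzero vectors form singular orbits of lengths $2300$, $46575$, and $2049300$, and nonsingular orbits of lengths $476928$ and $1619200$. The preimage of the second orbit lies in $2B$. The preimage of the first is $D\cap Q_z$, and the pairs $\{a,az\}$ in it correspond to the axes. Two of its members commute unless their axes are orthogonal. On $C(a,z)$, the character $\lambda_a$ is the sign on the axis of $a$. If $a,b\in D$ and $z=ab$ or $z=(ab)^2$, then $a,b\in Q_z$.

\item[(B5)] For $y\in3B$, we have $C(y)=3^{1+8}{:}2^{1+6}.\UU_4(2)$. The complement acts faithfully on $3^8$, with $2^{1+6}$ absolutely irreducible.
\end{enumerate}

By (B4), the characters $\lambda_a$ and $\lambda_b$ agree on $C(a,b)$ for type $2B$, as they do for type $3A$.

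\subsection{The orbits of an involution centralizer}
Fix $z\in2B$, and put $Q=Q_z$ and $\overline Q=Q/\gen z$. For $c\in D$, put $S=C(z,c)$ and $W=S\cap Q$, and let $P$ be the image of $S$ in $\Co_2$. The $C(z)$-orbit of $c$ has length
\begin{equation}\label{eq:length}
|Q:W|\,|\Co_2:P|.
\end{equation}
If $c$ does not commute with $z$, then $W$ embeds in $\overline Q$ as a totally singular subspace, so $|Q:W|\geq2^{12}$. No orbit length in (B4) divides $56925$, so $C_\varepsilon$ fixes no nonzero vector of $\overline Q$. Every nonzero $C_\varepsilon$-submodule of $\overline Q$ therefore has dimension at least six.

\begin{lemma}\label{lem:orbits}
The group $C(z)$ has five orbits on $D$. Up to conjugation of $P$, they are as follows.
\begin{enumerate}
\item[\textup{(1)}] $\mathcal O_1=D\cap Q$.
\item[\textup{(2)}] $\mathcal O_2=(D\cap C(z))\setminus Q$. Here $c$ maps to $\varepsilon$, we have $P=C_\varepsilon$, and $W$ is the full preimage of $C_{\overline Q}(\varepsilon)$, of index $64$ in $Q$.
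\item[\textup{(3)}] For $c\in\mathcal O_3$, we have $P=N$ and $|W|=2^{11}$, and $\lambda_c$ is the sign with which $S$ acts on $u$.
\item[\textup{(4)}] For $c\in\mathcal O_4$, there is $t\in D\cap Q$ such that $W=\gen t$ and $(tz,c)$ has type $3A$. The group $P$ is the stabilizer of the axis of $t$.
\item[\textup{(5)}] For $c\in\mathcal O_5$, we have $P=C_\varepsilon$ and $|W|=2^7$. The group $W$ is generated by $28$ transpositions, one for each axis in $\mathcal F$, and $\lambda_c$ has value $-1$ on each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on the cosets of $C(z)$ is multiplicity-free \cite{BL}, and the action on $D$ has rank five. So there are at most five orbits, and it suffices to partition $D$ into five nonempty invariant sets. The permutation character on $D$ has value $3647800$ at $z$, so $|\mathcal O_1|=4600$ and $|\mathcal O_2|=2^6\cdot56925$.

Let $\mathcal O_3$ consist of those $c$ for which $z'=[z,c]$ lies in $2B$, both $z$ and $c$ lie in $Q_{z'}$, and $z$ maps into the orbit of length $46575$. For given $z'$ there are $93150\cdot2048$ such pairs $(z,c)$, since the axes having odd inner product with $u$ are those of type~C. Hence $|\mathcal O_3|=2^{12}\cdot46575$.

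Let $\mathcal O_4$ consist of those $c$ which commute with some $t\in D\cap Q$ such that $(tz,c)$ has type $3A$. Then $zc$ has order six and $t=(zc)^3$. By (B1) and (B2), each $t$ occurs for $2370830336\cdot3510/3968055=2^{21}$ elements $c$. Thus $|\mathcal O_4|=2^{22}\cdot2300$. The remaining transpositions form a set $\mathcal O_5$ of size $2^{16}\cdot56925$. We now apply \eqref{eq:length} to each orbit.

For $c\in\mathcal O_2$, the class of its image has length dividing $2^6\cdot56925$. The other two classes of involutions in $\Co_2$ have lengths divisible by $3^4$, so we may take the image to be $\varepsilon$. Then $P\leq C_\varepsilon$ and $|Q:W|\geq|[\overline Q,\varepsilon]|\geq64$. Equality must hold throughout, which proves (2).

For $c\in\mathcal O_3$, we get $|W|=2^{11}$ and $|\Co_2:P|=46575$, so $P=N$. Computing in $C(z')$, we find that $S/(S\cap Q_{z'})\cong\Ma_{22}{:}2$ is the stabilizer in $N$ of an axis of type~C, and that $\lambda_c$ is its nontrivial linear character. This quotient is $S/O_2(S)$, so (3) follows.

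For $c\in\mathcal O_4$, the group $S$ is the centralizer $2.\UU_6(2).2$ of $t$ in $C(tz,c)$. This gives (4). Note that $\lambda_c(t)=1$ here.

For $c\in\mathcal O_5$, the index of $P$ is $2^i\cdot56925$ with $i\leq4$. The only maximal subgroups of index dividing this number are $\UU_6(2){:}2$ and $C_\varepsilon$. In the first, $P$ would have index between $99$ and $396$, which is impossible. The second has no proper subgroup of index at most $16$. Thus $P=C_\varepsilon$ and $|W|=2^7$.

Fix $t\in D\cap Q$. A transposition of type $2C$ with $t$ acts nontrivially on ${}^2E_6(2)$, and so moves some transposition of type $2B$ with $t$. By transitivity, we may choose $c$ of type $2C$ with $t$ which does not commute with $tz$. Then $t\in W$ and $\lambda_c(t)=-1$, so $c\in\mathcal O_5$ by (3) and (4). Since $|W|=2^7$, the axis of $t$ lies in $\mathcal F$. The $28$ conjugates of $t$ under $S$ generate a submodule of $W$ on which $\lambda_c$ is nontrivial. The kernel of $\lambda_c$ on it has dimension at least six, so this submodule is $W$.
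\end{proof}

By part (2), a transposition in $\mathcal O_2$ reverses every $a\in D\cap Q$ whose axis it negates. We need one more fact about the last orbit.

\begin{lemma}\label{lem:o5}
Let $c\in\mathcal O_5$ with $P=C_\varepsilon$. Some $g_0\in S$ reverses $c$ and every $b\in D\cap Q$ with axis in $\mathcal N$. For each such $b$, the characters $\lambda_b$ and $\lambda_c$ agree on $C_S(b)$.
\end{lemma}

\begin{proof}
Let $t$ be one of the $28$ transpositions in $W$. The elements $tz$ and $c$ do not commute, and $\lambda_t$ takes different values on them. Their product thus has even order, so they have type $4B$. Put $z'=(tzc)^2=(zc)^2$. Then $tz,c\in Q_{z'}$, and $\lambda_c$ is trivial on $C(c)\cap Q_{z'}$. The element $z'$ is central in $S$. It does not lie in $W$, since $P$ has no nonzero fixed vector. Hence it maps to $\varepsilon$, and $b^{z'}\in\{b,bz\}$.

The axes of $b$ and $t$ are orthogonal. If $b$ commuted with $z'$, then $t=(tz)^b$ would lie in $Q_{z'}$, contrary to $\lambda_c(t)=-1$. So $b^{z'}=bz=b^t$, and $g_0=z't$ has the required property.

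The element $b$ commutes with none of the $28$ generators of $W$, so $C_W(b)$ is the kernel of $\lambda_c$ on $W$. This is an irreducible module of dimension six for $\Sp_6(2)$. The quotient $C_S(b)/C_W(b)$ is the stabilizer in $C_\varepsilon$ of the axis of $b$. Having index $256$, it has shape $\gen\varepsilon.\Sp_6(2)$. Thus $C_S(b)$ has at most one subgroup of index two, while $\lambda_b(g_0)=\lambda_c(g_0)=-1$.
\end{proof}

\subsection{Reversing triples}

\begin{proposition}\label{prop:4b}
If $(a,b)$ has type $4B$, then $(a,b,c)$ is reversible for every $c\in D$.
\end{proposition}

\begin{proof}
Put $z=(ab)^2$, so that $a,b\in Q$ have orthogonal axes. For $e\in Q$, let $\phi_e\colon W\to\{\pm1\}$ be the character with kernel $C_W(e)$. An element $g\in S$ which negates both axes sends $a$ to $a$ or $az$, and $b$ to $b$ or $bz$. If $\phi_a$ and $\phi_b$ are independent, then some element of $gW$ centralizes $a$ and $b$, and so reverses them. If $\phi_a$, $\phi_b$, and $\lambda_c|_W$ are independent, it can be chosen to reverse $c$ too. We consider the five orbits in turn.

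Let $c\in\mathcal O_1$. By Lemma~\ref{lem:axes}(i), some member of $\mathcal O_2$ negates the three axes, and it reverses the triple.

Let $c\in\mathcal O_2$. By Lemma~\ref{lem:axes}(iii), some $g\in S$ negates the axes of $a$ and $b$. The transpositions with axes in $\mathcal N$ lie in $W$ and have type $2C$ with $c$, so $\lambda_c|_W$ is nontrivial. If $\phi_e$ is trivial or equal to $\lambda_c|_W$, then it is $S$-invariant. The $P$-orbit of $e\gen z$ then lies in a coset of $[\overline Q,\varepsilon]$, and has length at most $64$. This is impossible for $e=ab$, since $P$ has odd index and both nonsingular orbits in (B4) have length divisible by $2^8$. For $e\in\{a,b\}$, it requires the axis of $e$ to lie in $\mathcal F$.

The three characters are therefore independent unless one of the two axes lies in $\mathcal F$. At most one does, say that of $a$. Then $\phi_a$ is nontrivial on the transpositions with axes in $\mathcal N$, so $\phi_a$ and $\phi_b$ are still independent. Since $(a,c)$ has type $2B$, an element of $S$ reversing $a$ and $b$ also reverses $c$.

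Let $c\in\mathcal O_3$. By Lemma~\ref{lem:axes}(ii), some $g\in S$ negates both axes and has $\lambda_c(g)=-1$. The map $e\mapsto[e,g]$ is a homomorphism $\gen{a,b}\to\gen z$. It vanishes on $\gen{a,b}\cap W\gen z$, because $g$ normalizes $W$ and $z\notin W$. Since $|W|=2^{11}$, we have $C_Q(W)=W\gen z$. So the homomorphism is also induced by some $w\in W$. As $\lambda_c(w)=1$, the element $gw$ reverses the triple.

Let $c\in\mathcal O_4$, with $W=\gen t$. By (B2), there is a transposition $x$ which commutes with $t$ and reverses $tz$ and $c$. Then $x\in\mathcal O_2$, and $x$ negates the axis of $t$. Since $C_\varepsilon$ is transitive on $\mathcal N$, the group $P$ is transitive on the conjugates of $\varepsilon$ negating this axis. By Lemma~\ref{lem:axes}(i), some $S$-conjugate of $x$ negates the axes of $t$, $a$, and $b$. It reverses $(a,b,c)$.

Finally, let $c\in\mathcal O_5$. Again some $g\in S$ negates both axes, by Lemma~\ref{lem:axes}(iii). The character $\phi_a$ is determined by the set $\mathcal F_a$ of axes in $\mathcal F$ which are not orthogonal to the axis of $a$. If that axis lies in $\mathcal N$, then $\mathcal F_a$ is empty and $\phi_a=\lambda_c|_W$. If it lies in $\mathcal F$, then exactly one of $a$ and $az$ lies in $W$, so every element of $gW$ centralizes $a$. If it lies in $\mathcal M$, we may conjugate it to an axis of type~A, and $\mathcal F_a$ consists of the $12$ axes of type~A in $\mathcal F$. An axis giving this same set vanishes on $h_0$ but not on the first two positions. It has type~A, and so is not orthogonal to the axis of $a$.

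If both axes lie in $\mathcal M$, then $\mathcal F_a$ and $\mathcal F_b$ are distinct $12$-subsets of a $28$-set, so $\phi_a$, $\phi_b$, and $\lambda_c|_W$ are independent. If the axes of $a$ and $b$ lie in $\mathcal F$ and $\mathcal M$, it suffices that $\phi_b$ and $\lambda_c|_W$ are independent. If both lie in $\mathcal N$, we use the element $g_0$ of Lemma~\ref{lem:o5}. Up to symmetry, the remaining case is that only the axis of $b$ lies in $\mathcal N$. Then some element of $gW$ reverses $a$ and $b$, and it reverses $c$ by Lemma~\ref{lem:o5}.
\end{proof}

\begin{lemma}\label{lem:babyplane}
If $a,b,c\in D$ generate $3^{1+2}{:}2$, with the involutions inverting $3^{1+2}$ modulo its center, then $(a,b,c)$ is reversible.
\end{lemma}

\begin{proof}
Put $E=\gen{a,b,c}$, and let $y$ generate its center. Since $y\in E'\leq C(y)'$, it follows from (B2) that $y\in3B$. Put $O=O_3(C(y))$, and let $V=O/\gen y$, a symplectic space of dimension eight. By Lemma~\ref{lem:noplane}, no generalized dihedral subgroup $3^2{:}2$ of $\BB$ is generated by transpositions.

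For $x\in D\cap C(y)$, the space $U_x=[V,x]$ is nonzero and nondegenerate. If it contained a totally isotropic plane, then $x$ would invert a subgroup $3^2$ of $O$, which we have just excluded. Hence $\dim U_x=2$.

We claim that $EO/O$ has order two. Each of $a,b,c$ is $O$-conjugate into a fixed complement to $O$, so $EO/O$ is isomorphic to a subgroup generated by transpositions. It is therefore not $3^2{:}2$. Suppose that it is $S_3$. Then $(E\cap O)/\gen y$ is a nonzero subspace of $U_a\cap U_b\cap U_c$, so an element $r$ of order $3$ in $EO/O$ has $\dim[V,r]\leq3$. On the other hand, $r$ acts nontrivially on $2^{1+6}$, and hence on some invariant quaternion subgroup. Two conjugates of $r$ then generate a group containing $-1$. This forces $\dim[V,r]\geq4$, and the claim follows. In particular, $E=\gen a[O,a]$.

The image of $a$ does not centralize $2^{1+6}$, so it commutes with a different conjugate under that group. Let $x\in D\cap C(y)$ represent this conjugate. The nondegenerate planes $U_x$ and $U_a$ belong to distinct commuting involutions, so they are orthogonal. Thus $[O,x]$ centralizes $E$. Choose an $O$-conjugate $x'\neq x$. Then $xx'\in3A$ centralizes $E$, and (B2) gives $a,b,c\in C(x,x')\cong\Fi_{22}{:}2$.

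Being conjugate in $E$, the elements $a,b,c$ are all outer or all inner in this group. In the first case $x$ reverses them. In the second, Proposition~\ref{prop:fi22lower} gives an element centralizing them on which $\lambda_x=-1$. Each of $a,b,c$ has type $2B$ with $x$, so this element reverses the triple.
\end{proof}

\begin{theorem}\label{thm:baby}
The action of $\BB$ on the cosets of $2.{}^2E_6(2)$ is not $3$-closed.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}(i), we must reverse every triple $(a,b,c)$ from $D$. If $z=ab\in2B$, choose $b'\in D\cap Q_z$ with $[a,b']=z$. An element reversing $(a,b',c)$ centralizes $z$, and so also reverses $b$. Thus Proposition~\ref{prop:4b} covers all triples with a repeated entry or a pair of type $2B$ or $4B$. We may assume that each pair has type $2C$ or $3A$.

The transpositions of type $2C$ with a given one include pairs of types $2B$ and $4B$, by Lemma~\ref{lem:orbits}(2), and pairs of type $3A$, by (B2). Since the rank in (B1) is four, there are no others. So the three pairs cannot all have type $2C$.

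Suppose that only $(a,b)$ has type $3A$. Then $c$ is an outer element of $C(a,b)$, and it commutes with a transposition $x$ of $\Fi_{22}$. Since $(a,x)$ has type $2B$, we have $\lambda_x(c)=\lambda_a(c)=-1$. Hence $\lambda_c(x)=-1$, and $cx$ reverses the triple.

Suppose that only $(a,c)$ has type $2C$. Then $E=\gen{a,b,c}\cong S_4$. Its normal four-subgroup $V$ is generated by $ac$ and an involution interchanging $a$ and $c$. By (B3), we have $C(V)=V\times{}^2F_4(2)$. The Tits group $C(V)'$ is normalized by $E$ and centralized by $a$, so it is centralized by $E$. Its centralizer in $EC(V)$ is exactly $E$, and so $E$ is normal in $EC(V)$. As $S_4$ is complete, we obtain $C(E)\cong{}^2F_4(2)$. This group does not embed in $\Fi_{22}$, where the Tits group is maximal. By (B2), the characters $\lambda_a,\lambda_b,\lambda_c$ are equal and nontrivial on $C(E)$.

Finally, suppose that all three pairs have type $3A$. An element reverses $(a,b,c)$ if and only if it reverses $(a^b,b,c)$. So we are in an earlier case unless $(a^b,c)$ has type $3A$. Then $\gen{a,b,c}$ is $3^2{:}2$ or $3^{1+2}{:}2$. The first is excluded by Lemma~\ref{lem:noplane}, and the second is covered by Lemma~\ref{lem:babyplane}.
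\end{proof}

The upper and lower bounds now meet.

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Theorem~\ref{thm:upper} gives $k(G)\leq\kappa(G)$ in every case. The groups in part~(1) are not totally $2$-closed by \cite[Theorem~1.1]{AIPT}. The reverse inequality for the Mathieu groups, $\HS$, $\McL$, $\Suz$, and $\Co_3$ is Proposition~\ref{prop:smalllower}. For $\Co_2$ it is Lemma~\ref{lem:axes}(i), for the Fischer groups it is given by Propositions~\ref{prop:fi22lower} and~\ref{prop:fi23lower}, and for $\BB$ it is Theorem~\ref{thm:baby}.
\end{proof}

\end{document}
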